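\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ntr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbf R}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}

\begin{document}

\title{Signed mean value trace inequalities\\ and one-sided matrix concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paulin, Mackey and Tropp conjectured signed mean value trace inequalities as a route to one-sided concentration of random matrices. We prove their conjecture for the exponential function and for powers of positive semi-definite matrices. More generally, we show that a function satisfies such an inequality precisely when its derivative is non-negative, increasing and convex. We deduce matrix versions of the one-sided Efron--Stein inequalities and of the tail bounds for self-bounding functions, and we show that Talagrand's inequality for convex Lipschitz functions has no such version.
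\end{abstract}

\section{Introduction and main results}

Many concentration inequalities for a function of independent random variables require control of its increments in one direction only. The one-sided Efron--Stein inequalities of Boucheron, Bousquet, Lugosi and Massart \cite{BBLM,BLM03} are of this kind, as are the bounds for self-bounding functions \cite{BLM00}. Chen and Tropp \cite{CT} introduced matrix entropies in order to carry the underlying method over to random matrices, and they obtained concentration under an invariance assumption. Paulin, Mackey and Tropp \cite{PMT} removed that assumption, but their variance proxy contains the full squares of the increments. They isolated a trace inequality that would lead to one-sided bounds and left it as a conjecture.

We write $\mathbb H_d$ for the Hermitian matrices of order $d$, with the usual order. The trace is $\tr$, the normalised trace is $\ntr=d^{-1}\tr$, and $\hs{x}^2=\tr x^*x$. The positive and negative parts of $x\in\mathbb H_d$ are $x_+$ and $x_-$, so that $x=x_+-x_-$. The word increasing is used in the weak sense.

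\begin{definition}\label{def:class}
A continuously differentiable function $g\colon\R\to\R$ belongs to the class $\mathcal S_d$ if
\begin{equation}\label{eq:signed}
\begin{split}
\tr c\bigl(g(x)-g(y)\bigr)\le{}&\tfrac12\tr\bigl(s(x-y)_+^2+s^{-1}c_+^2\bigr)g'(x)\\
&+\tfrac12\tr\bigl(s(x-y)_-^2+s^{-1}c_-^2\bigr)g'(y)
\end{split}
\end{equation}
for all $x,y,c\in\mathbb H_d$ and $s>0$.
\end{definition}

The conjecture in \cite{PMT} asserts that the exponential function is in $\mathcal S_d$ for every $d$, together with a companion inequality for integer powers. The difficulty is that each of the weights $g'(x)$ and $g'(y)$ meets only one half of $x-y$ and of $c$, and these matrices need not commute. To our knowledge the conjecture has remained open, and the later work on nonlinear matrix concentration \cite{ABY,Ercan,GJL,GJLL,HT1,HT2} uses two-sided measures of variance.

Our main theorem resembles the characterisation of matrix entropies by Hansen and Zhang \cite{HZ}. They treat a matrix inequality as a condition on a function $f$ and express it through the bivariate trace function $\tr(y-x)(f(y)-f(x))$. They pass between this function and its infinitesimal form, which is given by the L\"owner matrix and Hermite's formula, and they describe a cone of solutions by an integral representation. The same trace function and its infinitesimal form give our necessary condition for \eqref{eq:signed}, and the standard integral representation of convex functions reduces the conjecture to the single function $t\mapsto t_+^2$.

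\begin{theorem}\label{thm:main}
For a continuously differentiable function $g\colon\R\to\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item $g\in\mathcal S_d$ for every $d$.
\item $g\in\mathcal S_2$.
\item $g$ is increasing, and for all $x,y\in\mathbb H_2$
\begin{equation}\label{eq:bivariate}
\tr(x-y)\bigl(g(x)-g(y)\bigr)\le\tr(x-y)_+^2\,g'(x)+\tr(x-y)_-^2\,g'(y).
\end{equation}
\item $g'$ is non-negative, increasing and convex.
\end{enumerate}
\end{theorem}

The implication $(i)\Rightarrow(ii)$ is trivial. To obtain $(iii)$ from $(ii)$, put first $x=y=t\cdot1$ and $c=1$, and then $c=x-y$ and $s=1$. The two remaining implications are Theorem~\ref{thm:necessary} and Theorem~\ref{thm:sufficient}.

Condition $(iv)$ holds for $e^t$, for $t$, and for $t_+^q$ with any real $q\ge2$. This proves the conjecture for the exponential function, and for all positive integer powers of positive semi-definite matrices. The restriction is needed for powers: with $g(t)=t^3$ the scalars $x=0$, $y=-1$ and $c=1$ violate \eqref{eq:signed}.

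We turn to the consequences for random matrices. Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, let $Z'$ be an independent copy, and let $Z^{(j)}$ be $Z$ with $Z_j$ replaced by $Z_j'$. Let $F=F(Z)$ be a bounded measurable function with values in $\mathbb H_d$, and put $X=F-\E F$.

\begin{definition}\label{def:proxy}
Let $\delta_1,\dots,\delta_n$ be bounded measurable functions with positive semi-definite values such that
\[
F(Z)-F(Z^{(j)})=\delta_j(Z,Z_j')-\delta_j(Z^{(j)},Z_j)\qquad j=1,\dots,n.
\]
We call $W=W(Z)=\sum_j\E[\delta_j(Z,Z_j')^2\mid Z]$ a one-sided variance proxy for $F$.
\end{definition}

The first example is
\[
V_+=\sum_{j=1}^n\E\bigl[\bigl(F(Z)-F(Z^{(j)})\bigr)_+^2\bigm|Z\bigr].
\]
The second is $\sum_j(F-F_j)^2$, where $F_j\le F$ is bounded and does not depend on $Z_j$. For a random matrix $Y$ we write $\|Y\|_q=(\E\tr|Y|^q)^{1/q}$.

\begin{theorem}\label{thm:ES}
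Let $W$ be a one-sided variance proxy for $F$. Put $\kappa=1$ if $W=V_+$ and $\kappa=4$ otherwise.
\begin{enumerate}[(i)]
\item For every real $q\ge3$,
\[
\|X_+\|_q^2\le2\kappa(q-1)\|W\|_{q/2}.
\]
For $2\le q<3$ the same holds with $\kappa=4$.
\item For $\theta>0$ and $\psi>2\kappa\theta^2$,
\[
\log\E\ntr e^{\theta X}\le\frac{\kappa\theta^2}{\psi-2\kappa\theta^2}\log\E\ntr e^{\psi W}.
\]
\item If $W\le\alpha X+v$ for numbers $\alpha\ge0$ and $v>0$, then
\[
\mathbb P\{\lambda_{\max}(X)\ge t\}\le d\exp\Bigl(-\frac{t^2}{4\kappa(v+\alpha t)}\Bigr)\qquad t>0.
\]
\end{enumerate}
\end{theorem}

Let $V_-$ be the matrix $V_+$ formed for $-F$. The inequalities in \cite{PMT} are stated for even $q$ and use $V=(V_++V_-)/2$. Theorem~\ref{thm:ES} gives the same constants for the upper tail, with no assumption on $V_-$.

The definition of a self-bounding function in \cite{BLM00} can now be taken over word for word.

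\begin{theorem}\label{thm:self}
Suppose that there are random matrices $F_j$, not depending on $Z_j$, such that
\[
0\le F-F_j\le1\qquad\text{and}\qquad\sum_{j=1}^n(F-F_j)\le F.
\]
If $\mu=\lambda_{\max}(\E F)>0$, then for $t>0$
\[
\mathbb P\{\lambda_{\max}(X)\ge t\}\le d\,e^{-t^2/(16(\mu+t))},\qquad
\mathbb P\{\lambda_{\min}(X)\le-t\}\le d\,e^{-t^2/(32\mu)}.
\]
\end{theorem}

We have not tried to optimise these constants. As an example, let $M_\omega\ge0$ be finitely many matrices and let the $Z_j$ be independent random sets of indices with $\sum_{\omega\in Z_j}M_\omega\le1$. Let $F$ be the sum of $M_\omega$ over the union of the sets, and let $F_j$ be the same sum with $Z_j$ left out. The hypothesis holds because $F-F_j$ collects the indices covered by $Z_j$ alone. This includes the Laplacian of a union of independent random subgraphs, each edge being counted once. Here $V_-$ cannot be bounded in terms of $F$ and $\mu$. Indeed, if each $Z_j$ is a uniform singleton in $\{1,2\}$ and $M_1=M_2=1$, then $F\le2$, while $V_-=n/2$ when all the $Z_j$ agree.

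Section~\ref{sec:markov} gives a one-sided bound for dependent variables in terms of the matrix entropy. Section~\ref{sec:convex} shows that one classical application of the one-sided inequalities, the concentration of convex Lipschitz functions, is false for matrices.

\section{The infinitesimal form of the inequality}

\begin{theorem}\label{thm:necessary}
If a continuously differentiable function $g$ satisfies \eqref{eq:bivariate} for all $x,y\in\mathbb H_2$, then $g'$ is increasing and convex.
\end{theorem}

\begin{proof}
For $a>b$ let $[a,b]_g=(g(a)-g(b))/(a-b)$. Taking $x=a\cdot1$ and $y=b\cdot1$ gives $[a,b]_g\le g'(a)$. Hence
\[
\frac{\partial}{\partial a}[a,b]_g=\frac{g'(a)-[a,b]_g}{a-b}\ge0.
\]
Since $[a,b]_g\to g'(b)$ as $a\downarrow b$, we get $g'(b)\le[a,b]_g\le g'(a)$.

Next take
\[
y=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad h=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad x=y+\varepsilon h,\qquad\varepsilon>0.
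\]
The Fr\'echet differential of $g$ at $y$ acts as entry-wise multiplication by the L\"owner matrix \cite[Chapter V]{Bhatia}, so $dg(y)h=[a,b]_g\,h$. We divide \eqref{eq:bivariate} by $\varepsilon^2$ and let $\varepsilon\to0$. The left side tends to $2[a,b]_g$ and the right side to $\tr h^2g'(y)=g'(a)+g'(b)$. By Hermite's formula,
\begin{equation}\label{eq:hermite}
\int_0^1g'(\lambda a+(1-\lambda)b)\,d\lambda\le\frac{g'(a)+g'(b)}2.
\end{equation}
A continuous function that is not convex lies strictly above its chord in the interior of some interval. For $g'$ this is excluded by \eqref{eq:hermite}.
\end{proof}

\section{The square of the positive part}

Let $a$ and $b$ be Hermitian and put $w=a-b$. Then
\begin{equation}\label{eq:squares}
a^2-b^2=aw+wa-w^2=bw+wb+w^2.
\end{equation}
We pair the first expression with a Hermitian matrix $c_1$ and the second with a Hermitian matrix $c_2$, and obtain
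\begin{equation}\label{eq:identity}
\tr(c_1-c_2)(a^2-b^2)+\tr(c_1+c_2)w^2=2\re\tr(c_1aw-c_2bw).
\end{equation}
On the right $c_1$ meets only $a$ and $c_2$ meets only $b$, which is the separation required in \eqref{eq:signed}.

\begin{lemma}\label{lem:square}
Let $x,y\in\mathbb H_d$, put $a=x_+$ and $b=y_+$, and define
\[
R(c)=\tr c_+^2a+\tr c_-^2b\qquad c\in\mathbb H_d.
\]
Then $\tr c(a^2-b^2)\le2R(c)^{1/2}R(x-y)^{1/2}$ for every $c\in\mathbb H_d$.
\end{lemma}

\begin{proof}
Put $w=a-b$. Substituting $a=b+w$ or $b=a-w$ in $R(w)$ gives
\begin{equation}\label{eq:Rw}
R(w)=\tr w^2b+\tr w_+^3=\tr w^2a+\tr w_-^3.
\end{equation}
Let $p$ be the support projection of $c_+$. Since $c_+=pc_+$ and $c_-=(1-p)c_-$,
\[
\tr c_+aw=\tr(a^{1/2}c_+)^*(a^{1/2}wp),\qquad
\tr c_-bw=\tr(b^{1/2}c_-)^*(b^{1/2}w(1-p)).
\]
The squared Hilbert--Schmidt norms of the two first factors add up to $R(c)$. Those of the two second factors add up to
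\[
\tr p\,waw+\tr(1-p)wbw=\tr w^2b+\tr p\,w^3\le R(w).
\]
Thus \eqref{eq:identity} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:step}
\tr c(a^2-b^2)+\tr|c|\,w^2\le2R(c)^{1/2}R(w)^{1/2}.
\end{equation}

It remains to show that $R(w)\le R(h)$, where $h=x-y$. Consider
\[
z=a^2-b^2+w_+^2-w_-^2.
\]
Since $a^2-b^2=aw+wb$, adding the two formulas in \eqref{eq:Rw} yields
\[
\tr wz=\tr w^2(a+b)+\tr|w|^3=2R(w).
\]
From $-w^2\le w_+^2-w_-^2\le w^2$ and \eqref{eq:squares} we get
\[
bw+wb\le z\le aw+wa.
\]
As $x_-a=0$ and $y_-b=0$, it follows that $\tr x_-z\le0$ and $\tr y_-z\ge0$. Now $h=w-x_-+y_-$, and therefore $\tr hz\ge2R(w)$. Furthermore,
\[
\tr(h_+-h_-)(w_+^2-w_-^2)\le\tr(h_++h_-)(w_+^2+w_-^2)=\tr|h|\,w^2.
\]
Using \eqref{eq:step} with $c=h$, we conclude that
\[
2R(w)\le\tr hz\le\tr h(a^2-b^2)+\tr|h|\,w^2\le2R(h)^{1/2}R(w)^{1/2}.
\]
Hence $R(w)\le R(h)$, and the assertion follows from \eqref{eq:step}.
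\end{proof}

\begin{theorem}\label{thm:sufficient}
If $g'$ is non-negative, increasing and convex, then $g\in\mathcal S_d$ for every $d$.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:signed} is linear in $g$ and trivial for constants. For $g(t)=t$ it reads $2\tr c(x-y)\le s\tr(x-y)^2+s^{-1}\tr c^2$, which is true. For $g(t)=t_+^2$ its right side is $sR(x-y)+s^{-1}R(c)$, so it follows from Lemma~\ref{lem:square}. Replacing $x$ and $y$ by $x-r$ and $y-r$, we obtain it for $g(t)=(t-r)_+^2$.

Let now $g$ be as in the theorem, and choose $t_0$ below the spectra of $x$ and $y$. Since $g'$ is increasing and convex, there is a locally finite positive measure $\nu$ on $[t_0,\infty)$ with $g'(t)=g'(t_0)+\int(t-r)_+\,d\nu(r)$ for $t\ge t_0$. Consequently
\[
g(t)=g(t_0)+g'(t_0)(t-t_0)+\frac12\int(t-r)_+^2\,d\nu(r)\qquad t\ge t_0.
\]
As $g'(t_0)\ge0$, the inequality for $g$ is a positive combination of those already proved.
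\end{proof}

\section{Increasing convex functions}

At the price of a factor four we may drop the convexity of $g'$. We may at the same time replace the positive and negative parts by arbitrary positive decompositions. This is a real extension, since $0\le h_+\le h_1$ does not imply $h_+^2\le h_1^2$.

\begin{theorem}\label{thm:four}
Let $g\colon\R\to\R$ be increasing and convex with left derivative $g'$. Let $x,y,c\in\mathbb H_d$, and suppose that $x-y=h_1-h_2$ and $c=c_1-c_2$ with $h_1,h_2,c_1,c_2\ge0$. Then for $s>0$
\[
\tr c\bigl(g(x)-g(y)\bigr)\le2\tr(sh_1^2+s^{-1}c_1^2)g'(x)+2\tr(sh_2^2+s^{-1}c_2^2)g'(y).
\]
\end{theorem}

\begin{proof}
Choose $t_0$ below the spectra of $x$ and $y$. There is a positive measure $\nu$ on $[t_0,\infty)$ such that
\[
g(t)=g(t_0)+\int(t-r)_+\,d\nu(r),\qquad g'(t)=\nu([t_0,t))\qquad t>t_0.
\]
By linearity and translation it suffices to treat $g(t)=t_+$. Then $p_1=g'(x)$ and $p_2=g'(y)$ are the support projections of $x_+$ and $y_+$.

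Put $w=x_+-y_+$ and $m=p_1w(1-p_1/2)$. We have
\[
m+m^*=w-(1-p_1)w(1-p_1)=w+(1-p_1)y_+(1-p_1)\ge w
\]
and
\[
\hs{m}^2=\tfrac14\hs{p_1wp_1}^2+\hs{p_1w(1-p_1)}^2\le\tfrac12\hs{w}^2.
\]
Since $m=p_1m$, it follows that
\[
\tr c_1w\le2\re\tr c_1p_1m\le\sqrt2\,(\tr c_1^2p_1)^{1/2}\hs{w}.
\]
Interchanging $x$ and $y$ gives $-\tr c_2w\le\sqrt2\,(\tr c_2^2p_2)^{1/2}\hs{w}$. Hence
\begin{equation}\label{eq:firstorder}
\tr cw\le2\bigl(\tr c_1^2p_1+\tr c_2^2p_2\bigr)^{1/2}\hs{w}.
\end{equation}
On the other hand,
\[
\tr(x-y)w=\hs{w}^2+\tr x_-y_++\tr y_-x_+\ge\hs{w}^2.
\]
Applying \eqref{eq:firstorder} to $h_1-h_2$, we get $\hs{w}\le2(\tr h_1^2p_1+\tr h_2^2p_2)^{1/2}$. We insert this in \eqref{eq:firstorder} and use the inequality between the geometric and the arithmetic mean.
\end{proof}

\section{Matrix entropy and dependent variables}\label{sec:markov}

If $x$ and $y$ have orthonormal eigenvectors $e_i$ and $f_j$ with eigenvalues $\lambda_i$ and $\mu_j$, then for real functions $f$ and $g$
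\[
\tr\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)=\sum_{i,j}|(e_i\mid f_j)|^2\bigl(f(\lambda_i)-f(\mu_j)\bigr)\bigl(g(\lambda_i)-g(\mu_j)\bigr).
\]
The scalar inequality $4(e^{\lambda/2}-e^{\mu/2})^2\le(\lambda-\mu)(e^\lambda-e^\mu)$ therefore gives the well-known estimate of Stroock--Varopoulos type
\begin{equation}\label{eq:SV}
4\hs{e^{x/2}-e^{y/2}}^2\le\tr(x-y)(e^x-e^y).
\end{equation}

Consider an irreducible Markov chain on a finite set with jump rates $r(\omega,\omega')$ and semigroup $P_t$. Suppose that it is reversible with respect to a probability measure $\pi$, and let $\E$ denote the expectation under $\pi$. For functions with values in $\mathbb H_d$ put
\[
\mathcal E(F,G)=\frac12\sum_{\omega,\omega'}\pi(\omega)r(\omega,\omega')\tr\bigl(F(\omega)-F(\omega')\bigr)\bigl(G(\omega)-G(\omega')\bigr).
\]
The matrix entropy \cite{CT,HZ} of a positive definite function $\rho$ is
\[
H(\rho)=\E\tr\varphi(\rho)-\tr\varphi(\E\rho),\qquad\varphi(t)=t\log t.
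\]
Every such chain satisfies the hypothesis of the next theorem with some $\gamma>0$ independent of $d$, see \cite{GJLL}. Two-sided versions of the conclusion are known \cite{Ercan,GJL}. As there, we integrate along the semigroup in the manner of Otto and Villani \cite{OV}.

\begin{theorem}\label{thm:markov}
Suppose that $\gamma H(\rho)\le\mathcal E(\rho,\log\rho)$ for all positive definite $\rho$ of order $d$, where $\gamma>0$. Let $F$ take values in $\mathbb H_d$, and let $v>0$ satisfy
\[
\sum_{\omega'}r(\omega,\omega')\bigl(F(\omega)-F(\omega')\bigr)_+^2\le v\qquad\text{for all }\omega.
\]
Then $\mathbb P\{\lambda_{\max}(F-\E F)\ge t\}\le d\,e^{-\gamma t^2/(4v)}$ for $t>0$.
\end{theorem}

\begin{proof}
Let $a,b,c$ be Hermitian, put $w=a-b$, and let $p$ be the support projection of $c_+$. We have $\tr c_+aw=\tr(ac_+)^*wp$ and $\tr c_-bw=\tr(bc_-)^*w(1-p)$. Thus \eqref{eq:identity} gives
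\[
\tr c(a^2-b^2)\le2\bigl(\tr c_+^2a^2+\tr c_-^2b^2\bigr)^{1/2}\hs{a-b}.
\]
Let $\rho$ be positive definite with $\E\tr\rho=1$. We apply this inequality with $a=\rho(\omega)^{1/2}$, $b=\rho(\omega')^{1/2}$ and $c=F(\omega)-F(\omega')$. The Cauchy--Schwarz inequality, reversibility and \eqref{eq:SV} yield
\[
\mathcal E(\rho,F)\le(2v)^{1/2}\bigl(\tfrac12\mathcal E(\rho,\log\rho)\bigr)^{1/2}.
\]
The same applies to $\rho_t=P_t\rho$. Put $I_t=\mathcal E(\rho_t,\log\rho_t)=-\frac d{dt}H(\rho_t)$. The hypothesis gives $\sqrt{I_t}\le I_t/\sqrt{\gamma H(\rho_t)}$ whenever $\rho_t$ is not constant. With $X=F-\E F$ we obtain
\[
\E\tr\rho X=\int_0^\infty\mathcal E(\rho_t,F)\,dt\le\int_0^\infty\sqrt{vI_t}\,dt\le2\sqrt{vH(\rho)/\gamma}.
\]
For $\theta>0$ choose $\rho=e^{\theta X}/\E\tr e^{\theta X}$ and put $\ell(\theta)=\log\E\ntr e^{\theta X}$. Since $-\tr\varphi(\E\rho)\le\log d$, we have $H(\rho)\le\theta\,\E\tr\rho X-\ell(\theta)$. Therefore
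\[
\ell(\theta)\le2\theta\sqrt{vH(\rho)/\gamma}-H(\rho)\le v\theta^2/\gamma.
\]
Markov's inequality gives
\begin{equation}\label{eq:laplace}
\mathbb P\{\lambda_{\max}(X)\ge t\}\le d\,e^{\ell(\theta)-\theta t},
\end{equation}
and we take $\theta=\gamma t/(2v)$.
\end{proof}

\section{Matrix convex Lipschitz functions}\label{sec:convex}

A real convex function on $[-1,1]^n$ with $|\nabla F|\le1$ has subgaussian tails under every product measure \cite{Talagrand}. The upper tail follows from the one-sided inequality, because convexity gives
\[
F(Z)-F(Z^{(j)})\le2|\partial_jF(Z)|.
\]
This bound remains true for functions that are convex in the matrix order. However, it no longer controls $V_+$, and the conclusion fails by a power of the dimension.

\begin{theorem}\label{thm:convex}
There is a constant $\varepsilon_0>0$ with the following property. For every $n$ there is a smooth function $F\colon[-1,1]^n\to\mathbb H_{n+1}$, convex in the matrix order and satisfying $\sum_j(\partial_jF)^2\le1$, such that
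\[
\lambda_{\max}\bigl(F(Z)-\E F(Z)\bigr)=\varepsilon_0n^{1/6}
\]
with probability one when $Z$ is uniform on $\{-1,1\}^n$.
\end{theorem}

\begin{proof}
Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi(0)=1$ that vanishes on $[1,\infty)$. The letter $K$ will denote constants depending only on $\chi$. Put
\[
S(z)=\sum_j(1-z_j^2)^2,\qquad\eta(z)=\chi\bigl(n^{-2/3}S(z)\bigr),\qquad\phi(t)=\frac{3t-t^3}2,
\]
and let $u(z)$ be the column vector with entries $u_j(z)=\eta(z)\phi(z_j)$. With $\beta=\varepsilon n^{-1/3}$, where $\varepsilon>0$ is chosen below, we define
\[
G(z)=\frac{|z|^2}{\sqrt n}\,1+\begin{pmatrix}0&0\\0&\diag(z_j^2)\end{pmatrix}+\beta\begin{pmatrix}0&u(z)^T\\u(z)&0\end{pmatrix}.
\]
On the cube we have $|\phi|\le1$, $|\phi''|\le3$, $|\nabla S|^2\le16S$ and $|\partial_j^2S|\le8$. Moreover, $\sum_j\phi'(z_j)^2=9S/4$, and $S\le n^{2/3}$ on the support of $\eta$. Hence
\[
|\nabla\eta|\le Kn^{-1/3}\qquad\text{and}\qquad|\nabla^2\eta(h,h)|\le Kn^{-2/3}|h|^2.
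\]

It follows that
\[
\sum_{i,j}(\partial_iu_j)^2\le\tfrac92\eta^2S+2n|\nabla\eta|^2\le Kn^{2/3}.
\]
For each of the first two terms in $G$ the squares of the partial derivatives add up to at most $4$. For the third they add up to at most $K\varepsilon^2$. Thus $\sum_i(\partial_iG)^2\le3(8+K\varepsilon^2)\le36$ when $\varepsilon$ is small.

The second derivative of $G$ in a direction $h\ne0$ is
\[
\begin{pmatrix}2\tau&\beta k^T\\\beta k&\diag(2\tau+2h_j^2)\end{pmatrix},\qquad\tau=\frac{|h|^2}{\sqrt n},
\]
where
\[
k_j=\eta\,\phi''(z_j)h_j^2+2(\nabla\eta\cdot h)\phi'(z_j)h_j+\phi(z_j)\nabla^2\eta(h,h).
\]
This matrix is positive semi-definite if $\beta^2\sum_jk_j^2/(\tau+h_j^2)\le4\tau$. Estimating the three terms in $k_j$ separately, we find
\[
\sum_j\frac{k_j^2}{\tau+h_j^2}\le27|h|^2+27(\nabla\eta\cdot h)^2S+\frac{3n}{\tau}\bigl(\nabla^2\eta(h,h)\bigr)^2\le Kn^{1/6}|h|^2.
\]
Multiplication by $\beta^2$ gives the bound $K\varepsilon^2\tau$. So $G$ is convex for small $\varepsilon$, independently of $n$.

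At a vertex $z$ we have $u(z)=z$, and the first two terms in $G$ take the same value at all vertices. The largest eigenvalue of $G(Z)-\E G(Z)$ is therefore $\beta\sqrt n=\varepsilon n^{1/6}$. We take $F=G/6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ES}}

We follow the exchangeable pair argument of \cite{PMT}, which builds on \cite{Chatterjee,MJCFT}, and write it as an interpolation between $Z$ and $Z'$. The new ingredients are Theorem~\ref{thm:main} and Theorem~\ref{thm:four}.

For $0\le u\le1$ let $Z^u$ be the vector whose $i$th coordinate is $Z_i$ with probability $u$ and $Z_i'$ otherwise. These choices are independent of each other and of $(Z,Z')$. Let $U$ be a further independent variable with density $\frac12u^{-1/2}$ on $(0,1)$, and put
\[
\widetilde W=W(Z^U),\qquad\widetilde X=F(Z^U)-\E F.
\]
The pair $(\widetilde W,\widetilde X)$ has the same distribution as $(W,X)$.

\begin{lemma}\label{lem:cov}
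If $g$ is increasing and convex with left derivative $g'$, then
\[
\E\tr Xg(X)\le\kappa\,\E\tr(W+\widetilde W)g'(X)
\]
with $\kappa=4$. If $W=V_+$ and $g\in\mathcal S_d$, the inequality holds with $\kappa=1$.
\end{lemma}

\begin{proof}
Fix $j$ and $u$. Let $Y$ and $Y'$ be obtained from $Z^u$ by setting the $j$th coordinate equal to $Z_j$ and $Z_j'$, respectively. Put $X^{(j)}=F(Z^{(j)})-\E F$ and
\[
c_1=\delta_j(Y,Z_j'),\quad c_2=\delta_j(Y',Z_j),\quad h_1=\delta_j(Z,Z_j'),\quad h_2=\delta_j(Z^{(j)},Z_j).
\]
Then $F(Y)-F(Y')=c_1-c_2$ and $X-X^{(j)}=h_1-h_2$. Interchanging $Z_j$ and $Z_j'$ preserves the distribution and swaps $(c_1,h_1,X)$ with $(c_2,h_2,X^{(j)})$.

The expectation $\E\tr(F(Z^u)-\E F)g(X)$ is a polynomial in $u$. It vanishes at $u=0$, it equals $\E\tr Xg(X)$ at $u=1$, and its derivative is $\sum_j\E\tr(c_1-c_2)g(X)$. By the symmetry just noted,
\begin{equation}\label{eq:cov}
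\E\tr Xg(X)=\frac12\sum_{j=1}^n\int_0^1\E\tr(c_1-c_2)\bigl(g(X)-g(X^{(j)})\bigr)\,du.
\end{equation}
This identity holds for every continuous $g$.

Put $w_j(z)=\E\,\delta_j(z,Z_j')^2$, so that $W=\sum_jw_j(Z)$. Let $G\ge0$ be a bounded matrix function of $Z$. The variable $Z_j'$ is independent of $(Z,Y)$, and $Z^u=Y$ on an event of probability $u$ that is independent of $(Z,Y)$. Hence
\[
\E\tr c_1^2G=\E\tr w_j(Y)G\le u^{-1}\E\tr w_j(Z^u)G.
\]
With $s=u^{-1/2}$ we obtain, after summation and integration,
\begin{equation}\label{eq:sums}
\begin{split}
\sum_j\int_0^1s\,\E\tr h_1^2G\,du&=2\,\E\tr WG,\\
\sum_j\int_0^1s^{-1}\E\tr c_1^2G\,du&\le2\,\E\tr\widetilde WG.
\end{split}
\end{equation}

We now estimate the integrand in \eqref{eq:cov} by Theorem~\ref{thm:four}, with this value of $s$. If $W=V_+$ and $g\in\mathcal S_d$ we use \eqref{eq:signed} instead, since $c_1,c_2$ and $h_1,h_2$ are then positive and negative parts. By symmetry the terms containing $g'(X^{(j)})$ have the same expectation as those containing $g'(X)$. Therefore
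\[
\E\tr Xg(X)\le\frac\kappa2\sum_j\int_0^1\E\tr(sh_1^2+s^{-1}c_1^2)g'(X)\,du,
\]
and \eqref{eq:sums} with $G=g'(X)$ completes the proof.
\end{proof}

To prove $(i)$ we take $g(t)=t_+^{q-1}$. This function is increasing and convex for $q\ge2$, and it is in $\mathcal S_d$ for $q\ge3$ by Theorem~\ref{thm:main}. Lemma~\ref{lem:cov} and H\"older's inequality give
\[
\|X_+\|_q^q\le\kappa(q-1)\E\tr(W+\widetilde W)X_+^{q-2}\le2\kappa(q-1)\|W\|_{q/2}\|X_+\|_q^{q-2},
\]
where $X_+^0$ means the support projection of $X_+$. This is $(i)$.

For the remaining statements put $\ell(\theta)=\log\E\ntr e^{\theta X}$. This function is convex with $\ell(0)=\ell'(0)=0$, so it is non-negative. Let $\theta>0$ and $\rho=e^{\theta X-\ell(\theta)}$. Lemma~\ref{lem:cov} with $g(t)=e^{\theta t}$ reads
\begin{equation}\label{eq:derivative}
\ell'(\theta)\le\kappa\theta\,\E\ntr(W+\widetilde W)\rho.
\end{equation}
Klein's inequality $\tr(y-x)e^x\le\tr e^y-\tr e^x$ has the standard consequence
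\begin{equation}\label{eq:young}
\E\ntr A\sigma\le\log\E\ntr e^A+\E\ntr\sigma\log\sigma
\end{equation}
for bounded Hermitian random matrices $A$ and $\sigma>0$ with $\E\ntr\sigma=1$. Here $\E\ntr\rho\log\rho=\theta\ell'(\theta)-\ell(\theta)\le\theta\ell'(\theta)$. We apply \eqref{eq:young} with $\sigma=\rho$ to $\psi W$ and to $\psi\widetilde W$. Writing $L=\log\E\ntr e^{\psi W}\ge0$, we get
\[
\ell'(\theta)\le\frac{2\kappa\theta}\psi\bigl(L+\theta\ell'(\theta)\bigr),\qquad\text{that is,}\qquad\ell'(\theta)\le\frac{2\kappa\theta L}{\psi-2\kappa\theta^2}.
\]
Integration from zero proves $(ii)$.

Suppose finally that $W\le\alpha X+v$. Then also $\widetilde W\le\alpha\widetilde X+v$. By Klein's inequality,
\[
\theta\,\E\tr(\widetilde X-X)e^{\theta X}\le\E\tr e^{\theta\widetilde X}-\E\tr e^{\theta X}=0.
\]
Thus \eqref{eq:derivative} gives $\ell'(\theta)\le2\kappa\theta(\alpha\ell'(\theta)+v)$, and by integration
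\begin{equation}\label{eq:subgamma}
\ell(\theta)\le\frac{\kappa v\theta^2}{1-2\kappa\alpha\theta}\qquad\text{whenever }2\kappa\alpha\theta<1.
\end{equation}
The choice $\theta=t/(2\kappa(v+\alpha t))$ in \eqref{eq:laplace} proves $(iii)$.

\section{Proof of Theorem~\ref{thm:self}}

We keep the notation of the previous section and take $\delta_j=F-F_j$. Since $0\le\delta_j\le1$,
\[
W=\sum_j(F-F_j)^2\le F\le X+\mu.
\]
The bound for the upper tail is Theorem~\ref{thm:ES}\,$(iii)$ with $\kappa=4$, $\alpha=1$ and $v=\mu$.

For the lower tail fix $0<\theta\le1/16$, and put
\[
a=e^{-\theta X/2},\qquad b=e^{-\theta X^{(j)}/2},\qquad w=a-b.
\]
For matrices $0\le r_1,r_2\le1$ write $N(r)=\hs{r_1a}+\hs{r_2b}$. Identity \eqref{eq:identity} gives
\begin{equation}\label{eq:reverse}
\tr(r_2-r_1)(a^2-b^2)\le2N(r)\hs{w}+2\hs{w}^2.
\end{equation}
The logarithms of $a^2$ and $b^2$ differ by $\theta(h_2-h_1)$. Hence \eqref{eq:SV} and \eqref{eq:reverse} yield
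\[
4\hs{w}^2\le2\theta N(h)\hs{w}+2\theta\hs{w}^2,
\]
so that $\hs{w}\le\theta N(h)$. A second application of \eqref{eq:reverse} gives
\[
\tr(c_2-c_1)(a^2-b^2)\le\theta\bigl((s+2\theta)N(h)^2+s^{-1}N(c)^2\bigr)\qquad s>0.
\]
By symmetry $\E N(h)^2\le4\,\E\tr h_1^2e^{-\theta X}$ and $\E N(c)^2\le4\,\E\tr c_1^2e^{-\theta X}$. We insert these bounds in \eqref{eq:cov} with $g(t)=-e^{-\theta t}$, take $s=u^{-1/2}$ and use \eqref{eq:sums}. In terms of $k(\theta)=\ell(-\theta)$ and $\sigma=e^{-\theta X-k(\theta)}$ the result is
\begin{equation}\label{eq:lower}
k'(\theta)\le4\theta\,\E\ntr\bigl((1+\theta)W+\widetilde W\bigr)\sigma.
\end{equation}

Since $\E\ntr X\sigma=-k'(\theta)$, we have $\E\ntr W\sigma\le\mu-k'(\theta)$. By \eqref{eq:subgamma} we have $\ell(\theta)\le8\mu\theta^2\le\mu\theta/2$. Applying \eqref{eq:young} to $\theta\widetilde X$ we therefore get
\[
\E\ntr\widetilde W\sigma\le\mu+\frac{\ell(\theta)}\theta+k'(\theta)\le\frac32\mu+k'(\theta).
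\]
As $k'(\theta)\ge0$, inequality \eqref{eq:lower} now gives
\[
k'(\theta)\le4\theta\bigl(\tfrac52+\theta\bigr)\mu\le16\mu\theta,
\]
and hence $k(\theta)\le8\mu\theta^2$. For $0<t\le\mu$ we apply \eqref{eq:laplace} to $-X$ with $\theta=t/(16\mu)$ and obtain the bound $d\,e^{-t^2/(32\mu)}$. For $t>\mu$ the probability is zero, because $F\ge0$ implies $X\ge-\mu$. The proof of Theorem~\ref{thm:self} is complete.

\end{document}
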